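\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Av}{\mathop{\rm Av}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}}

\title{Inequalities for the Energy of Loops and Clusters\\ in Random Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kitatani, Nishimori and Aoki showed that the average energy of a symmetrically distributed Ising interaction is never below its value in isolation, and obtained the same comparison for a triangle of $\pm J$ bonds. We prove the comparison for a loop of any length, with any common symmetric distribution of its couplings, at every temperature. The rest of the system is arbitrary. This strictly improves the single-bond bound on the square, cubic and honeycomb lattices, among others. A second theorem establishes the comparison for every cluster of bounded symmetric couplings above a temperature that depends on the local connectivity but not on the size of the cluster. In that region the resulting lower bounds converge to the exact energy. Counterexamples show that the comparison can fail at low temperature for two loops sharing a bond, and for one loop with unequal distributions.
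\end{abstract}

\noindent{\bf Keywords:} spin glass, random interaction, local energy, lower bound, frustration

\section{Introduction}

Correlation inequalities for spin glasses are much scarcer than for ferromagnets. For symmetrically distributed couplings, a counterpart of the first Griffiths inequality is available \cite{CG,CL}. A bound in the other direction is due to Kitatani, Nishimori and Aoki \cite{KNA}: the average energy of one symmetric interaction is at least its value in isolation, whatever the remaining interactions are. This bound takes no account of frustration. The same authors improved it for a triangle of $\pm J$ bonds by comparing the triangle as a whole with an isolated triangle.

Contucci and Lebowitz \cite{CL} proposed a counterpart of the second Griffiths inequality, which would give such a comparison for every group of bonds in a symmetric spin glass. Their inequality holds on an isolated ring \cite{CU}, but fails on a ring with a chord \cite{CUV}. Okuyama and Ohzeki extended the single-bond bound to asymmetric distributions \cite{OO1} and to products of two local energies \cite{OO2,OO3}. They also reported numerical evidence against the analogue for a product of three \cite{OO2}. More recently, the quenched pressure of zero-field Gaussian models was shown to be concave in the covariance \cite{CHI}, a result that requires symmetry of the whole system. To our knowledge, the $\pm J$ triangle has remained the only cluster with a loop for which the energy comparison is known in arbitrary surroundings.

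In this paper we prove the comparison in two general situations. The first is a loop of any length at any temperature, with couplings drawn from any common symmetric distribution. It includes the square plaquette and the Gaussian model. The second is an arbitrary cluster at high temperature, with a threshold independent of the number of bonds. Neither result places a condition on the interactions outside the cluster.

Sections 2 and 3 contain the two theorems, and Section 4 discusses them. The counterexamples and one technical lemma are derived in the appendices.

\section{Lower bound on the energy of a loop at arbitrary temperature}

We consider finitely many Ising spins $S_i=\pm1$ with the Hamiltonian
\begin{equation}
 {\cal H}=-\sum_{a\in C}J_ax_a+{\cal H}',\qquad x_a=\prod_{i\in A_a}S_i .
\end{equation}
The cluster $C=\{1,\dots,n\}$ labels a family of non-empty sets of sites $A_a$. The environment ${\cal H}'$ is any real function of all the spins, including those of the cluster. It may be random, provided that it is independent of $J_1,\dots,J_n$. Configurational averages are written $[\cdots]$, and we assume $[|J_a|]<\infty$.

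Let $\langle\cdots\rangle$ be the thermal average at inverse temperature $\beta>0$, and let $\langle\cdots\rangle_0$ be the same average with ${\cal H}'=0$. The energies to be compared are
\begin{equation}
 E_C=-\sum_{a\in C}J_a\langle x_a\rangle,\qquad
 E_C^0=-\sum_{a\in C}J_a\langle x_a\rangle_0,\qquad
 \Delta=E_C-E_C^0 .
\end{equation}
The main theorem of ref.~\cite{KNA} is the inequality $[\Delta]\ge0$ for $n=1$.

A subset $Y\subset C$ is called \emph{closed} if $\prod_{a\in Y}x_a=1$ for all spin configurations. We call $C$ a \emph{loop} if it is closed and has no non-empty proper closed subset. Any cycle of two-body bonds is a loop, and loops may also contain fields and many-body interactions.

\begin{theorem}\label{th1}
Let $C$ be a loop of any length, and let $J_1,\dots,J_n$ be independent with a common symmetric distribution. Then, for every $\beta$ and every environment,
\begin{equation}
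 [E_C]\ge[E_C^0]. \label{main}
\end{equation}
The same holds whenever the joint distribution of the $J_a$ is invariant under permutations and under reversal of the signs of any two couplings.
\end{theorem}
{\em Remark.}\quad
The second hypothesis allows the loop to be frustrated with any probability. In particular, eq.~(\ref{main}) holds separately for frustrated and unfrustrated loops.

\medskip
We begin with a representation valid for any cluster. Fix ${\cal H}'$ and write
\[
 J_a=\epsilon_a|J_a|,\quad K_a=\beta|J_a|,\quad t_a=\tanh K_a,\quad y_a=t_ax_a,\quad w=e^{-\beta{\cal H}'} .
\]
With $\tr$ denoting the uniform average over the spins, define
\begin{equation}
 q=\prod_{a\in C}(1+\epsilon_ay_a),\quad Z(\epsilon)=\tr q,\quad f(\epsilon)=\tr (wq),\quad
 \ell=\log\frac fZ=\log\langle w\rangle_0 .
\end{equation}
Let $F_a$ be the operator that reverses $\epsilon_a$ in a function of the signs. Since $t_a\partial q/\partial t_a=\frac12(1-F_a)q$, we have
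\begin{equation}
 \beta\Delta=-\sum_aK_a\frac{\partial\ell}{\partial K_a}
 =\sum_ac_a\left(\frac{F_af}{f}-\frac{F_aZ}{Z}\right),\qquad
 c_a=\frac{K_a}{\sinh2K_a}. \label{basic}
\end{equation}
The derivatives are taken at fixed $w$, and $c_a=1/2$ if $K_a=0$.

Now let $C$ be a loop with all $K_a>0$. Let $\Omega_+$ and $\Omega_-$ be the subsets of $\{\pm1\}^n$ on which the product of the coordinates is $+1$ and $-1$. The map from spins to $x=(x_1,\dots,x_n)$ is a group homomorphism, and by the definition of a loop its image is $\Omega_+$. We may thus replace $w$ by its average at fixed $x$. This is a positive function on $\Omega_+$, which we extend by zero to $\Omega_-$.

Introduce the Kramers--Wannier dual couplings $s_a>0$ by $\tanh s_a=e^{-2K_a}$. As a $2\times2$ matrix in $(\epsilon_a,x_a)$, the factor $1+t_a\epsilon_ax_a$ is proportional to $e^{s_aF_a}$. Put
\begin{equation}
 \sigma=\sum_as_a,\qquad P=\frac1\sigma\sum_as_aF_a,\qquad Q=P^2 .
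\end{equation}
The matrix $P$ is symmetric and stochastic, and it connects $\Omega_\pm$ only with $\Omega_\mp$. Up to a common factor, $f$ and $Z$ equal $e^{\sigma P}w$ and $e^{\sigma P}1_{\Omega_+}$. Hence
\begin{equation}
 e^{\ell}=\frac{\cosh(\sigma P)\,w}{\cosh\sigma}\ \ \mbox{on }\Omega_+,\qquad
 e^{\ell}=\frac{\sinh(\sigma P)\,w}{\sinh\sigma}\ \ \mbox{on }\Omega_- . \label{ch}
\end{equation}
Let $\Omega$ be either of the two sets, let $\Av$ be the uniform average over $\Omega$, and define $\Phi(s_1,\dots,s_n)=\Av\ell$. The proof of Theorem~\ref{th1} rests on three lemmas.

\begin{lemma}\label{l1}
If $h$ is a positive function on $\Omega$ and $\alpha>0$, then
\begin{equation}
 \Av\frac{h}{h+\alpha Qh}\le\frac1{1+\alpha}.
\end{equation}
\end{lemma}
{\em Proof.}\quad
The function $k=Ph$ is positive on the complement $\Omega'$ of $\Omega$, and $Qh=Pk$. The ratio $h/(h+\alpha k)$ is convex in $k$ and concave in $h$. We apply Jensen's inequality first in $k$ and then, using the symmetry of $P$, in $h$:
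\[
 \sum_{\epsilon\in\Omega}\frac{h(\epsilon)}{h(\epsilon)+\alpha(Pk)(\epsilon)}
 \le\sum_{\epsilon\in\Omega}\sum_{\epsilon'\in\Omega'}P(\epsilon,\epsilon')
 \frac{h(\epsilon)}{h(\epsilon)+\alpha k(\epsilon')}
 \le\sum_{\epsilon'\in\Omega'}\frac{k(\epsilon')}{k(\epsilon')+\alpha k(\epsilon')} .
\]
The last sum is $|\Omega'|/(1+\alpha)$, and $|\Omega'|=|\Omega|$. \qed

\begin{lemma}\label{l2}
The function $\Phi$ satisfies $\sum_as_a\,\partial\Phi/\partial s_a\ge0$.
\end{lemma}
{\em Proof.}\quad
Euler's products for $\cosh$ and $\sinh$ turn eq.~(\ref{ch}) into
\begin{equation}
 e^\ell=\prod_{j=1}^\infty\frac{1+\alpha_jQ}{1+\alpha_j}\,w_\Omega . \label{euler}
\end{equation}
On $\Omega_+$ we have $\alpha_j=\sigma^2/[(j-\frac12)\pi]^2$ and $w_\Omega=w$. On $\Omega_-$ we have $\alpha_j=\sigma^2/(j\pi)^2$ and $w_\Omega=Pw$. In both cases $w_\Omega>0$ on $\Omega$, and every factor in eq.~(\ref{euler}) is a stochastic matrix on $\Omega$. The function
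\[
 h_j=(1+\alpha_jQ)^{-1}e^\ell
 =\frac1{1+\alpha_j}\prod_{k\ne j}\frac{1+\alpha_kQ}{1+\alpha_k}\,w_\Omega
\]
is therefore positive.

Multiplying all the $s_a$ by $\theta$ leaves $P$ unchanged and multiplies each $\alpha_j$ by $\theta^2$. The product may be differentiated factor by factor, because the spectrum of $Q$ lies in $[0,1]$ and $\sum_j\alpha_j<\infty$. This gives
\begin{equation}
 \sum_as_a\frac{\partial\ell}{\partial s_a}
 =2\sum_{j=1}^\infty\left(\frac1{1+\alpha_j}-\frac{h_j}{h_j+\alpha_jQh_j}\right).
\end{equation}
By Lemma~\ref{l1}, each term has a non-negative average. \qed

\begin{lemma}\label{l3}
For $a\ne b$, the function $\Phi$ is concave along every line on which $s_a+s_b$ and the other variables are constant.
\end{lemma}
{\em Proof.}\quad
Replace $(s_a,s_b)$ by $(s_a+\theta,s_b-\theta)$. The denominators in eq.~(\ref{ch}) do not depend on $\theta$. The numerator $g=\exp(\sum_cs_cF_c)w$ satisfies $\partial_\theta g=(F_a-F_b)g$, so that $\partial_\theta^2g=2(1-F_aF_b)g$. Therefore
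\begin{equation}
 \partial_\theta^2\Phi=2\Av\left(1-\frac{F_aF_bg}{g}\right)-\Av(\partial_\theta\log g)^2 .
\end{equation}
Reversal of two signs is an involution of $\Omega$ that takes the ratio $r=F_aF_bg/g$ to $1/r$. Thus $\Av r=\frac12\Av(r+1/r)\ge1$, and $\partial_\theta^2\Phi\le0$. \qed

\medskip\noindent
{\em Proof of Theorem \ref{th1}.}\quad
Fix the couplings, and average $\Delta$ over all their permutations and all reversals of an even number of signs. It suffices to show that this average, $\Delta^{\rm sym}$, is non-negative. By continuity we may assume that no coupling vanishes.

Let $\Omega$ be the set containing the given signs. Let $\Psi$ be the average of $\Phi$ over permutations of its arguments, and put $\Psi_a=\partial\Psi/\partial s_a$. From eq.~(\ref{basic}) and $ds_a/dK_a=-1/\sinh2K_a$ we obtain
\begin{equation}
 \beta\Delta^{\rm sym}=\sum_as_a\eta_a\Psi_a,\qquad \eta_a=\frac{K_a}{s_a\sinh2K_a}. \label{sym}
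\end{equation}
The function $\Psi$ inherits Lemmas \ref{l2} and \ref{l3}. On each line of Lemma~\ref{l3} it is concave and also symmetric about the point $s_a=s_b$. Consequently
\begin{equation}
 \sum_as_a\Psi_a\ge0,\qquad (s_a-s_b)(\Psi_a-\Psi_b)\le0 . \label{order}
\end{equation}

Next, $\eta=K/(s\sinh2K)$ is an increasing function of $K$. Indeed, using $\cosh2K=\coth2s$,
\[
 \sinh2K\,\frac{d\log\eta}{dK}=\frac{\sinh2K}{K}-2\left(\coth2s-\frac1{2s}\right)>0,
\]
because the first term exceeds $2$ and the expression in parentheses is less than $1$. Thus $\eta$ decreases with $s$, and eq.~(\ref{order}) implies $(\eta_a-\eta_b)(\Psi_a-\Psi_b)\ge0$. Chebyshev's sum identity now yields
\begin{equation}
 \sigma\sum_as_a\eta_a\Psi_a
 =\Big(\sum_as_a\eta_a\Big)\Big(\sum_as_a\Psi_a\Big)
 +\sum_{a<b}s_as_b(\eta_a-\eta_b)(\Psi_a-\Psi_b)\ge0 .
\end{equation}
By eq.~(\ref{sym}), this proves the theorem. \qed

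\medskip\noindent
{\em Remark.}\quad
The bound is explicit. Put $t=\tanh\beta J_1$ and $u=\prod_{a=2}^n\tanh\beta J_a$. For an isolated loop, $\langle x_1\rangle_0=(t+u)/(1+tu)$. For independent symmetric couplings we may average over the sign of $u$, which gives
\begin{equation}
 \frac{[E_C]}n\ge-[J_1t]+\left[\frac{J_1t\,(1-t^2)u^2}{1-t^2u^2}\right]. \label{explicit}
\end{equation}
The first term is the single-bond bound of ref.~\cite{KNA}. The second is strictly positive unless the couplings vanish identically. Equality holds for ${\cal H}'=0$, so eq.~(\ref{explicit}) is the optimal bound valid in all environments.

Suppose that a lattice has a family of loops of length $n$ that covers every bond equally often. Summing over this family shows that the average bond energy $e$ obeys the same bound, even in the presence of arbitrary fields. For the symmetric $\pm J$ distribution,
\begin{equation}
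 e\ge-Jt\,\frac{1-t^{2n-2}}{1-t^{2n}},\qquad t=\tanh\beta J . \label{pmJ}
\end{equation}
The case $n=3$ is the triangle inequality of ref.~\cite{KNA}. The case $n=4$ applies to the periodic hypercubic lattice in every dimension $d\ge2$, and $n=6$ applies to the honeycomb lattice.

\medskip\noindent
{\em Remark.}\quad
Three natural extensions of Theorem~\ref{th1} are false, as shown in Appendix A.
\begin{itemize}
\item[(a)] The inequality can fail for a triangle of independent symmetric couplings with different distributions.
\item[(b)] It can fail for one bond of a $\pm J$ triangle, if that bond is compared with the same bond of the isolated triangle.
\item[(c)] It can fail for two loops sharing a bond, even when all couplings in the system have the same symmetric $\pm J$ distribution.
\end{itemize}

\section{Lower bound on the energy of an arbitrary cluster at high temperature}

The failures (a) and (c) occur at low temperature. We now show that they cannot occur at high temperature, however large the cluster is. Two distinct interactions $a,b\in C$ are called \emph{neighbours} if $A_a\cap A_b\ne\emptyset$. Connectedness and the distance $\dist(a,b)$ refer to this relation.

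\begin{theorem}\label{th2}
Let $C$ be any cluster in which each interaction has at most $D\ge1$ neighbours. Let the $J_a$ be independent and symmetrically distributed with $|J_a|\le J$. Their distributions need not be equal. If
\begin{equation}
 \beta J\le\frac1{400D^2}, \label{high}
\end{equation}
then $[E_C]\ge[E_C^0]$ for every environment.
\end{theorem}
{\em Remark.}\quad
Condition (\ref{high}) concerns only the cluster. The environment may be arbitrarily strong and of arbitrary range, so the full system need not be in a high-temperature phase.

\medskip
We fix ${\cal H}'$ and the magnitudes $|J_a|$, and denote the uniform average over all $2^n$ signs by an overline. We shall prove $\overline\Delta\ge0$. We may assume that $C$ is connected, because $E_C^0$ is additive over components and the other components can be included in the environment. Put $K=\max_aK_a$ and
\begin{equation}
 r_a=\frac{F_aZ}Z,\qquad V_a=c_a\left(\frac1{r_a}-r_a\right),\qquad
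 \delta_a=\frac{\ell-F_a\ell}2,\qquad \xi_a^2=\overline{\delta_a^2},
\end{equation}
with $\xi_a\ge0$. Since $F_af/f=r_ae^{-2\delta_a}$ and $F_ar_a=1/r_a$, eq.~(\ref{basic}) gives
\begin{equation}
 \beta\overline\Delta=\sum_ac_a\,\overline{r_a(e^{-2\delta_a}-1+2\delta_a)}+\sum_{o\in C}\overline{V_o\ell}. \label{split}
\end{equation}
The first sum is non-negative. The second looks linear in $\ell$, but gauge symmetry will show that it is bounded by a small multiple of $\sum_a\xi_a^2$.

For each spin configuration $S$, define a measure on the signs by
\begin{equation}
 \nu_S(\phi)=\overline{\phi\,q/Z}.
\end{equation}
The gauge transformation \cite{N} $\epsilon_a\to\epsilon_ax_a(S)$ leaves $Z$ and $V_o$ invariant and removes the dependence of $q$ on $S$. For a gauge-invariant function $\phi(\epsilon)$, the value $\nu_S(\phi)$ is therefore independent of $S$, and it equals $\tr\nu_S(\phi)=\overline\phi$. Since $F_oV_o=-V_o$, we conclude that
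\begin{equation}
 \nu_S(1)=1,\qquad \nu_S(V_o)=\overline{V_o}=0 . \label{centred}
\end{equation}

For $R,T\subset C$ write $\epsilon_R=\prod_{a\in R}\epsilon_a$ and $y_T=\prod_{a\in T}y_a$. Also let $\rho_o(T)=\max_{b\in T}\dist(o,b)$, with $\rho_o(\emptyset)=0$. The following decomposition involves only the isolated cluster. It is derived in Appendix B.

\begin{lemma}\label{l4}
Assume eq.~(\ref{high}). For each $o\in C$ there are functions $B_a=\sum_{R,T}\gamma_{a,R,T}\,\epsilon_Ry_T$, $a\in C$, with real constant coefficients and the following properties.
\begin{itemize}
\item[(i)] $V_o=\sum_aB_a$ for all signs and all spin configurations.
\item[(ii)] $\nu_S(B_a\phi)=0$ for every $S$ and every $\phi$ that does not depend on $\epsilon_a$.
\item[(iii)] $\sum_{a,R,T}|\gamma_{a,R,T}|\,2^{|T|}(2D)^{\rho_o(T\cup\{a\})}\le0.09$.
\end{itemize}
\end{lemma}

\noindent
{\em Proof of Theorem \ref{th2}.}\quad
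Reversing one sign changes each of $\log f$ and $\log Z$ by at most $2K$. Thus $r_a\ge e^{-2K}$ and $|\delta_a|\le2K$. We also have $2c_a\ge e^{-2K}$ and $e^{-2\delta}-1+2\delta\ge2\delta^2e^{-2|\delta|}$. The first sum in eq.~(\ref{split}) is therefore at least
\begin{equation}
 e^{-8K}\sum_a\xi_a^2\ge0.98\sum_a\xi_a^2 . \label{first}
\end{equation}

To treat the second sum, note that any function $\phi$ of the signs and spins satisfies
\[
 \tr\nu_S(\phi)=\overline{\langle\phi\rangle_0},\qquad
 \tr\nu_S(\phi\,we^{-\ell})=\overline{\langle\phi\rangle}.
\]
By eq.~(\ref{centred}), $\overline{V_o\ell}=\tr\nu_S\big(V_o(\ell+we^{-\ell})\big)$. We insert $V_o=\sum_aB_a$. The function $\ell-\delta_a$ does not depend on $\epsilon_a$. By property (ii), we may subtract $(\ell-\delta_a)+we^{-(\ell-\delta_a)}$ from the factor multiplying $B_a$. The result is
\begin{equation}
 \overline{V_o\ell}=\sum_a\left\{
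 \overline{(\langle B_a\rangle_0-\langle B_a\rangle)\,\delta_a}
 -\overline{\langle B_a\rangle(e^{\delta_a}-1-\delta_a)}\right\}. \label{quad}
\end{equation}

The difference of the two thermal averages is controlled by the $\xi_b$. Direct calculation gives
\[
 \epsilon_by_b\,q=\left(\frac{1+t_b^2}2-\frac{1-t_b^2}2F_b\right)q .
\]
Applying this for each $b\in T$, and writing $F_{T'}=\prod_{b\in T'}F_b$, we find
\[
 \epsilon_T\big(\langle y_T\rangle-\langle y_T\rangle_0\big)
 =\sum_{T'\subset T}p_{T'}\left(\frac{F_{T'}f}f-\frac{F_{T'}Z}Z\right),
 \qquad\sum_{T'\subset T}|p_{T'}|=1,
\]
where the $p_{T'}$ are constants. Both ratios are at most $e^{2K|T|}$, so their difference is at most $e^{2K|T|}|F_{T'}\ell-\ell|$ in absolute value. Reversing the signs one at a time shows that the root mean square of $F_{T'}\ell-\ell$ is at most $2\sum_{b\in T'}\xi_b$. Hence
\begin{equation}
 \Big(\overline{(\langle y_T\rangle-\langle y_T\rangle_0)^2}\Big)^{1/2}
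 \le2e^{2K|T|}\sum_{b\in T}\xi_b .
\end{equation}

We now use the Cauchy--Schwarz inequality, $|y_T|\le1$ and $0\le e^{\delta_a}-1-\delta_a\le\delta_a^2$. A monomial $\epsilon_Ry_T$ in $B_a$ contributes to eq.~(\ref{quad}), in absolute value, at most $|\gamma_{a,R,T}|$ times
\[
 \big(2|T|e^{2K|T|}+1\big)\max_{b\in T\cup\{a\}}\xi_b^2
 \le2\cdot2^{|T|}(2D)^{\rho_o(T\cup\{a\})}\sum_{b\in C}(2D)^{-\dist(o,b)}\xi_b^2 .
\]
Property (iii) then gives $|\overline{V_o\ell}|\le0.18\sum_b(2D)^{-\dist(o,b)}\xi_b^2$. At most $D^k$ interactions lie at distance $k$ from $b$, so $\sum_o(2D)^{-\dist(o,b)}\le2$. Combining these estimates with eqs.~(\ref{split}) and (\ref{first}), we obtain
\begin{equation}
 \beta\overline\Delta\ge(0.98-0.36)\sum_a\xi_a^2\ge0 .
\end{equation}
Averaging over the magnitudes and the environment completes the proof. \qed

\medskip\noindent
{\em Remark.}\quad
Suppose that a cluster satisfying the hypotheses is divided into two sets of interactions $C_1$ and $C_2$, which may share sites. Applying Theorem~\ref{th2} to each set, with the other as its environment, gives the superadditivity
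\begin{equation}
 [E^0_{C_1\cup C_2}]\ge[E^0_{C_1}]+[E^0_{C_2}].
\end{equation}

For the Edwards--Anderson model on the hypercubic lattice with bounded symmetric couplings, we may take $D=4d-2$. Under condition (\ref{high}), the average energy per bond $e$ of the infinite lattice is at least $[E_C^0]/|C|$ for every finite set of bonds $C$. At these temperatures the standard high-temperature expansion \cite{Simon} shows that $[E_C^0]/|C|\to e$ along growing boxes. Thus
\begin{equation}
 e=\sup_C\frac{[E_C^0]}{|C|}.
\end{equation}

\section{Summary and discussion}

We have extended the lower bound of Kitatani, Nishimori and Aoki from one interaction and the $\pm J$ triangle to two classes of clusters. For a loop with identically and symmetrically distributed couplings, no environment can lower the average energy at any temperature. For a general cluster with bounded symmetric couplings, the same is true above a temperature independent of its size.

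By eq.~(\ref{basic}), both theorems say that $[\log\langle w\rangle_0]$ is a non-increasing function of $\beta$ for every fixed positive observable $w$. For a loop, this monotonicity comes from the fact that $\cosh z$ and $\sinh z$ have only imaginary zeros. That fact factorizes the Boltzmann weight into the stochastic matrices treated in Lemma~\ref{l1}.

The counterexamples show that neither theorem can be replaced by an unrestricted statement. They do not decide which particular clusters with several loops satisfy the inequality at all temperatures. The constant in Theorem~\ref{th2} is small, and we have not tried to optimize it. That theorem also does not cover unbounded distributions such as the Gaussian. These questions remain open here.

\appendix
\section{Derivation of the counterexamples}

Let the environment be a chain of new bonds, with fixed magnitudes and independent symmetric signs, joining two sites $1$ and $2$ of the cluster. Summing over the interior spins of the chain gives $w\propto1\pm\tau S_1S_2$, where $0<\tau<1$ and the sign is symmetric. Write $\langle S_1S_2\rangle_0=\tanh z$. Up to a constant, the average of $\ell$ over the sign of the chain is $-G(z)$, where
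\[
 G(z)=-\tfrac12\log(1-\tau^2\tanh^2z).
\]
The function $G$ is even and $G'(z)>0$ for $z>0$. Moreover, $G'(z)=O(e^{-2|z|})$ uniformly for $\tau$ bounded away from $1$. As in eq.~(\ref{basic}), the contribution $\Delta_a$ of bond $a$ to $\Delta$ satisfies
\begin{equation}
 \beta[\Delta_a]=K_a\frac{\partial}{\partial K_a}[G(z)], \label{A1}
\end{equation}
with $\tau$ held fixed. In all three examples the couplings have fixed magnitudes and independent symmetric signs.

\medskip\noindent
(a) Take a triangle with $K_{12}=K$ and $K_{13}=K_{23}=K+\kappa$, where $\kappa=\frac14\log2$. Then
\[
 [G(z)]=\tfrac12G(K+\zeta)+\tfrac12G(K-\zeta),\qquad \zeta=\tfrac12\log\cosh2(K+\kappa).
\]
Let $K\to\infty$ at fixed $\tau$. The first term makes a vanishing contribution to eq.~(\ref{A1}). In the second term, $K-\zeta\to\kappa$ and
\[
 \sum_aK_a\frac{\partial(K_{12}-\zeta)}{\partial K_a}=K-(K+\kappa)\tanh2(K+\kappa)\to-\kappa .
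\]
Therefore $\beta[\Delta]\to-\frac12\kappa\,G'(\kappa)<0$.

\medskip\noindent
(b) Take the same triangle with all three magnitudes equal, so that $\zeta=\frac12\log\cosh2K$. As $K\to\infty$, we have $K-\zeta\to\frac12\log2$ and
\[
 \frac{\partial\zeta}{\partial K_{13}}=\frac{\tanh K}{1+\tanh^2K}\to\frac12 .
\]
Hence $\beta[\Delta_{13}]/K\to-\frac14G'(\frac12\log2)<0$.

\medskip\noindent
(c) Let the cluster consist of the bond between $1$ and $2$ and two further paths of length $L$ joining these sites. This is a ring with a chord, the geometry suggested by Tasaki and used in ref.~\cite{CUV}. Let the environment be a chain of length $L^2$. All couplings are $\pm J$, and we put $K=\beta J$, $t=\tanh K$ and $\tanh\zeta=t^L$. Then $\tau=t^{L^2}$ and
\[
 [G(z)]=\tfrac14G(K+2\zeta)+\tfrac12G(K)+\tfrac14G(K-2\zeta).
\]
Choose $K=\log L-1$ and let $L\to\infty$. Since $1-t\sim2e^2/L^2$, we have
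\[
 \tau\to e^{-2e^2},\qquad K-2\zeta\to1,\qquad
 \frac{d\zeta}{dK}=\frac{Lt^{L-1}(1-t^2)}{1-t^{2L}}\to1 .
\]
Summing eq.~(\ref{A1}) over the cluster gives $[\Delta]/J\to-\frac14G'(1)<0$, where $G$ is evaluated at the limiting value of $\tau$.

\section{Derivation of Lemma \ref{l4}}

The argument uses two familiar tools. One is an induction on ratios of polymer partition functions, as in ref.~\cite{Dob}. The other is the inversion of a stochastic dynamics to represent a centred observable, in the spirit of ref.~\cite{HS}.

\medskip\noindent
{\em Norms.}\quad
Regard $\epsilon_a$ and $y_a$ as commuting variables subject only to $\epsilon_a^2=1$ and $y_a^2=t_a^2$. They generate a finite-dimensional algebra with basis $\epsilon_Ry_T$. Identities in this algebra remain true when actual signs and spins are substituted. For $\phi=\sum\phi_{R,T}\,\epsilon_Ry_T$, set
\[
 \|\phi\|_o=\sum_{R,T}|\phi_{R,T}|\,6^{|R|}2^{|T|}(2D)^{\rho_o(R\cup T)} .
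\]
The triangle inequality for $\dist$, applied to monomials, gives
\begin{align}
 \|\phi_1\cdots\phi_m\|_o&\le(2D)^k\prod_i\|\phi_i\|_{b_i}
 &&\mbox{if all }\dist(o,b_i)\le k, \label{N1}\\
 \|\phi\,\epsilon_{R\setminus a}y_T\|_o&\le\tfrac16\|\phi\|_a\|\epsilon_Ry_T\|_o
 &&\mbox{if }a\in R. \label{N2}
\end{align}
In particular, each norm is submultiplicative.

\medskip\noindent
{\em Ratios of partition functions.}\quad
For $X\subset C$ let $Z_X=\tr\prod_{b\in X}(1+\epsilon_by_b)$. For $a\in X$ let $u_{a,X}=Z_X/Z_{X\setminus a}-1$. We prove by induction on $|X|$ that
\begin{equation}
 \|u_{a,X}\|_a\le\lambda,\qquad\lambda=\frac1{100D}. \label{ubound}
\end{equation}

The function $Z_X$ is the sum of $\prod_{b\in Y}t_b\epsilon_b$ over the closed sets $Y\subset X$. A set is closed exactly when each of its connected components is closed. Separating the component that contains $a$ gives
\begin{equation}
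 u_{a,X}=\sum_Y\Big(\prod_{b\in Y}t_b\epsilon_b\Big)\frac{Z_{X\setminus Y^*}}{Z_{X\setminus a}} . \label{polymer}
\end{equation}
Here $Y$ runs over the connected closed subsets of $X$ containing $a$, and $Y^*$ is $Y$ together with its neighbours. Every such $Y$ has $|Y|\ge2$, so $u_{a,X}=0$ when $|X|=1$.

The ratio in eq.~(\ref{polymer}) is a product of at most $2D|Y|$ factors $(1+u_{b,X'})^{-1}$, with $|X'|<|X|$ and $\dist(a,b)\le|Y|$. By the induction hypothesis, each factor has $b$-norm at most $(1-\lambda)^{-1}$. Since $(1-\lambda)^{-2D}\le50/49$, eq.~(\ref{N1}) bounds the $a$-norm of the term $Y$ by $(13DK)^{|Y|}$.

There are at most $(4D)^{k-1}$ connected sets of size $k$ containing $a$. Indeed, there are at most $4^{k-1}$ rooted plane trees with $k$ vertices, and each can be embedded in at most $D^{k-1}$ ways. As $52D^2K\le0.13$, we obtain
\[
 \|u_{a,X}\|_a\le\sum_{k\ge2}(4D)^{k-1}(13DK)^k\le\frac1{4D}\,\frac{0.13^2}{0.87}<\lambda .
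\]
This proves eq.~(\ref{ubound}).

Write $u_a=u_{a,C}=\epsilon_av_a$. The function $v_a$ does not depend on $\epsilon_a$, and $\|v_a\|_a\le\lambda$. Since $r_o=(1-u_o)/(1+u_o)$ and $c_o\le1/2$,
\begin{equation}
 V_o=\frac{4c_ou_o}{1-u_o^2},\qquad\|V_o\|_o\le3\lambda .
\end{equation}

\medskip\noindent
{\em The decomposition.}\quad
Under $\nu_S$, the conditional weight of $\epsilon_a$ given the other signs is proportional to $(1+\epsilon_ay_a)/(1+\epsilon_av_a)$. Its conditional mean is therefore
\begin{equation}
 \mu_a=\frac{y_a-v_a}{1-y_av_a},\qquad\|\mu_a\|_a\le\frac{2+\lambda}{1-2\lambda}<3 .
\end{equation}
Define a linear map ${\cal M}$ on the algebra by ${\cal M}y_T=0$ and
\[
 {\cal M}\,\epsilon_Ry_T=\frac1{|R|}\sum_{a\in R}\mu_a\,\epsilon_{R\setminus a}y_T\qquad(R\ne\emptyset).
\]
By eq.~(\ref{N2}), $\|{\cal M}\phi\|_o\le\frac12\|\phi\|_o$. Hence the series
\[
 W=\sum_{k\ge0}{\cal M}^kV_o=\sum_{R,T}W_{R,T}\,\epsilon_Ry_T
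\]
converges, with $\|W\|_o\le6\lambda$. The identity $V_o=W-{\cal M}W$ reads
\begin{equation}
 V_o=\sum_TW_{\emptyset,T}\,y_T+\sum_aB_a,\qquad
 B_a=(\epsilon_a-\mu_a)\sum_{R\ni a}\sum_T\frac{W_{R,T}}{|R|}\,\epsilon_{R\setminus a}y_T . \label{decomp}
\end{equation}

Property (ii) holds because $\mu_a$ is the conditional mean of $\epsilon_a$ and the remaining factor in $B_a$ does not contain $\epsilon_a$.

Apply $\nu_S$ to eq.~(\ref{decomp}). By eq.~(\ref{centred}) and property (ii), the first sum vanishes for every spin configuration. This proves (i).

For (iii), consider one term $(\epsilon_a-\mu_a)\epsilon_{R\setminus a}y_T/|R|$ with $a\in R$. The part containing $\epsilon_a$ contributes at most $\|\epsilon_Ry_T\|_o/|R|$ to the sum in (iii). A monomial $\epsilon_{R'}y_{T'}$ of $\mu_a$ produces a monomial whose $y$-indices form a set $T''\subset T\cup T'$, and
\[
 \rho_o(T''\cup\{a\})\le\rho_o(R\cup T)+\rho_a(R'\cup T') .
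\]
The part containing $\mu_a$ therefore contributes at most $\frac16\|\mu_a\|_a\|\epsilon_Ry_T\|_o/|R|$. Summing over $a\in R$ and over the monomials of $W$, we find that the left-hand side of (iii) is at most $\frac32\|W\|_o\le9\lambda\le0.09$. \qed

\end{document}
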